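\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Period lattices and rank one factors of product actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vinhage's theorem that a product of two Anosov flows has a
non-homogeneous Anosov time change without rank one factors. The obstruction to a factor
is a pair of compact orbits whose period lattices have no rational direction in common.
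No assumption on accessibility or dimension is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Katok--Spatzier conjecture predicted that a transitive Anosov action of a higher rank
abelian group either has a rank one factor or is, up to finite cover, smoothly conjugate to
an algebraic action. It was supported by the local rigidity theorem of Katok and Spatzier
\cite{KS}, and later by global results of Rodriguez Hertz and Wang on nilmanifolds \cite{RHW}
and of Spatzier and Vinhage on totally Cartan actions \cite{SV}. Vinhage \cite{V} showed that
it fails for $\R^2$, by reparameterizing the orbits of a product of Anosov flows. The purpose
of this paper is to prove his theorem by elementary means.

We use the definitions of \cite{V}, specialized to $\R^2$. The manifolds $X$, $Y_1$ and $Y_2$
are closed and connected, and homomorphisms are continuous.

\begin{definition}
Let $\alpha:\R^2\curvearrowright X$ be smooth and locally free, with orbit foliation $\mc O$.
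An element $a\in\R^2$ is \emph{Anosov} if $TX=E^s\oplus E^u\oplus T\mc O$ for nontrivial
continuous $\alpha$-invariant bundles $E^s$ and $E^u$, and there are $C,\lambda>0$ with
\[ \|d\alpha(ta)|_{E^s}\|,\ \|d\alpha(-ta)|_{E^u}\|\le Ce^{-\lambda t}\qquad (t>0). \]
An action with such an element is an \emph{Anosov action}. It is \emph{cone transitive} if
$\alpha(\mc C)x$ is dense for some point $x$ and some open cone $\mc C$ such that all nonzero
elements of $\overline{\mc C}$ are Anosov.
\end{definition}

The group $\R^2$ has no proper subgroup of finite index and does not surject onto $\Z$, so
the only rank one factors to consider are flows.

\begin{definition}\label{def:factor}
A \emph{$C^1$ rank one factor} of $\alpha$ is a $C^1$ flow $\psi_t$ without fixed points on a
manifold $Y$, with a $C^1$ submersion $\pi:X\to Y$ and a surjective homomorphism
$\sigma:\R^2\to\R$ satisfying $\pi\circ\alpha(a)=\psi_{\sigma(a)}\circ\pi$. Here $\alpha$ may
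first be lifted to a finite cover of $X$.
\end{definition}

\begin{definition}\label{def:algebraic}
Let $G$ be a Lie group, $M$ a compact subgroup and $\Gamma$ a cocompact lattice. An action on
$M\backslash G/\Gamma$ is \emph{algebraic} if it is induced by an action on $G$ by affine maps
$i_a(g)=h_a\theta_a(g)$, where $h_a$ centralizes $M$ and $\theta_a$ is an automorphism
preserving $M$ and $\Gamma$. We call an action \emph{homogeneous} if, up to finite covers, it
is $C^1$ conjugate to an algebraic one.
\end{definition}

Vinhage starts from two continuously accessible Anosov flows on $3$-manifolds. To exclude
factors, he classifies the invariant distributions of a Cartan action, analyzes a putative
factor with Ma\~n\'e's theorem on quasi-Anosov systems, compares Lyapunov exponents, and
appeals to the stability of accessibility. Maldonado and Son \cite{MS} extended the result to
all transitive Anosov flows on $3$-manifolds. They use a characterization of totally Anosov
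time changes by the Lyapunov functionals of periodic orbits. We prove the following statement,
which contains both results.

\begin{theorem}\label{thm:main}
Let $f_s:Y_1\to Y_1$ and $g_t:Y_2\to Y_2$ be $C^\infty$ Anosov flows, in any dimensions. There
is a $C^\infty$ action $\alpha$ of $\R^2$ on $X=Y_1\times Y_2$, with the same orbits as the
product action, such that
\begin{enumerate}
\item $\alpha$ is Anosov;
\item $\alpha$ has no $C^1$ rank one factors;
\item $\alpha$ is not homogeneous;
\item if $f$ and $g$ are transitive, then $\alpha$ is cone transitive. In fact, for every
$a\neq0$ the flow $\alpha(ta)$ then has a dense forward orbit.
\end{enumerate}
\end{theorem}

\begin{remark}
Transitivity of the flows is not listed among the hypotheses in \cite{V}, but it is implicit
there, and it is explicit in \cite{MS}. Indeed, the action built in \cite{V} also has the
orbits of the product, so it has a dense orbit only if both flows do. For nontransitive flows
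we prove (1)--(3), and make no claim that $X$ carries a cone transitive action.
\end{remark}

The idea of the proof is that a factor map sends the stabilizer of a compact orbit, a copy of
$\Z^2$, into the group of periods of one point of a flow, which is cyclic. The line
$\ker\sigma$ must therefore be rational for every compact orbit. We choose the time change so
that different tori have no rational line in common. The same choice gives (3) and (4).

The method of construction is Vinhage's. The stabilizer lattices of such time changes are
studied in \cite{MS} as conjugacy invariants, and the link between rank one factors and the
failure of hyperplanes to act transitively is a theme of \cite{SV}. Our contribution is to
replace the analysis of invariant distributions and accessibility by the incommensurability
of these lattices.

From hyperbolic dynamics we use only two classical facts; see \cite{Bowen,FH}.
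\begin{itemize}
\item[(F1)] The set of closed orbits of an Anosov flow is countably infinite.
\item[(F2)] If the flow is transitive, then for any two nonempty open sets there are
infinitely many closed orbits meeting both.
\end{itemize}
For (F2), the closing lemma applied to long segments of a dense orbit gives an
$\varepsilon$-dense closed orbit for every $\varepsilon>0$.

\section{Commuting vector fields and time changes}

Write $\alpha_0(s,t)(x_1,x_2)=(f_sx_1,g_tx_2)$ for the product action, $V_1,V_2$ for its
generating vector fields, and $T\mc O$ for their span. Give $\R^2$ the maximum norm, and let
$e_1,e_2$ be its standard basis.

Call a pair of $C^\infty$ maps $P:Y_1\to\R^2$ and $Q:Y_2\to\R^2$ \emph{admissible} if
$|P-e_1|<1/10$ and $|Q-e_2|<1/10$ everywhere. Let $\Omega(x)$ be the matrix with columns
$P(x_1)$ and $Q(x_2)$. Then $\|\Omega-\id\|\le1/5$, so $\Omega$ is invertible and
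$\|\Omega^{-1}-\id\|\le1/4$. For $a\in\R^2$ define a vector field on $X$ by
\[ Z_a=p_aV_1+q_aV_2,\qquad\text{where}\quad (p_a(x),q_a(x))=\Omega(x)^{-1}a. \]
For $x\in X$ put
\[ \beta_x(s,t)=\int_0^sP(f_\tau x_1)\,d\tau+\int_0^tQ(g_\tau x_2)\,d\tau. \]
The cocycle used in \cite{V} is the case $P=(1,-u_1)$, $Q=(-u_2,1)$.

\begin{lemma}\label{lem:action}
The fields $Z_a$ commute. Their time-one maps $\alpha(a)$ form a locally free $C^\infty$ action
of $\R^2$, and for all $a,b\in\R^2$ and $x\in X$,
\begin{align}
\alpha_0(b)x&=\alpha(\beta_x(b))x, \label{eq:beta}\\
\alpha(a)x&=\alpha_0(\varphi(a,x))x,\qquad\text{where}\quad
\varphi(a,x)=\int_0^1\Omega(\alpha(\tau a)x)^{-1}a\,d\tau. \label{eq:phi}
\end{align}
In particular $\alpha$ and $\alpha_0$ have the same orbits, and $|\varphi(a,x)-a|\le|a|/4$.
\end{lemma}

\begin{proof}
Fix $x$ and let $\iota(b)=\alpha_0(b)x$. The derivative of $\beta_x$ at $b$ is
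$\Omega(\iota(b))$. So the field $b\mapsto\Omega(\iota(b))^{-1}a$ on $\R^2$, which is
$\iota$-related to $Z_a$, is the pullback of the constant field $a$ by the local diffeomorphism
$\beta_x$. Constant fields commute, and hence so do the $Z_a$. Since $X$ is compact and
$a\mapsto Z_a(x)$ is a linear isomorphism onto $T_x\mc O$, they generate a locally free action.
This action preserves each $Z_a$.

Given $b,w\in\R^2$, put $a=d\beta_x(b)w$, so that $d\iota(b)w=Z_a(\iota(b))$. The derivative of
$b\mapsto\alpha(-\beta_x(b))\iota(b)$ in the direction $w$ is then $-Z_a+Z_a=0$. This map is
therefore constantly equal to $x$, which is \eqref{eq:beta}. Finally, the two components of
the curve $\tau\mapsto\alpha(\tau a)x$ follow orbits of $f$ and $g$ at speeds $p_a$ and $q_a$,
which is \eqref{eq:phi}.
\end{proof}

Let $\gamma$ be a closed orbit of $f$ with least period $\ell$, and define
\[ P_\gamma=\int_0^\ell P(f_\tau y)\,d\tau\qquad(y\in\gamma). \]
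Define $Q_\eta$ in the same way for a closed orbit $\eta$ of $g$. By \eqref{eq:beta},
\begin{equation}\label{eq:fixed}
\alpha(P_\gamma)=\id\ \text{ on }\gamma\times Y_2,\qquad
\alpha(Q_\eta)=\id\ \text{ on }Y_1\times\eta.
\end{equation}
Divided by the periods, $P_\gamma$ and $Q_\eta$ lie within $1/10$ of $e_1$ and $e_2$, so they
are linearly independent. Thus
\[ \Lambda_{\gamma,\eta}=\Z P_\gamma+\Z Q_\eta \]
is a lattice in $\R^2$ which fixes every point of the $\alpha$-orbit $\gamma\times\eta$.

\section{A cone of Anosov elements}

The classical proof that a time change of an Anosov flow is Anosov (see \cite{AS,FH}) carries
over to $\alpha$. Let $\mc C=\{(s,t): s<2t,\ t<2s\}$, an open cone containing $(1,1)$.

\begin{lemma}\label{lem:anosov}
For every admissible pair, each nonzero $a\in\overline{\mc C}$ is an Anosov element of $\alpha$.
\end{lemma}

\begin{proof}
Let $E_0^s$ be the sum of the stable bundles of $f$ and $g$, and $E_0^u$ the sum of their
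unstable bundles. Differentiating \eqref{eq:phi} in $x$ shows that, for every $c\in\R^2$ and
$v\in T_xX$,
\[ d\alpha(c)v\equiv d\alpha_0(b)v \pmod{T\mc O},\qquad\text{where } b=\varphi(c,x). \]
Hence the whole action preserves $W=E_0^s\oplus T\mc O$. Identify $T\mc O$ with $X\times\R^2$
by the invariant frame $Z_{e_1},Z_{e_2}$. On $W$ we then have
\[ d\alpha(ta)(v,w)=(N_tv,\ w+K_tv), \]
where $K_t:E_0^s\to\R^2$ is continuous and linear on fibers, and $N_t$ is, at $x$, the
restriction of $d\alpha_0(b)$ to $E^s_0$ for $b=\varphi(ta,x)$. Both coordinates of $a$ are at
least $|a|/2$, so for $t\ge0$ both coordinates of $b$ are at least $t|a|/4$. Therefore
$\|N_t\|\le Ce^{-\lambda t}$ for some $C,\lambda>0$.

By the chain rule, $K_n=\sum_{j=0}^{n-1}K_1N_j$ for integers $n\geq1$. So $K_n$ converges,
uniformly and exponentially fast, to a continuous limit $K_\infty$. Set
\[ E^s=\{(v,-K_\infty v):v\in E_0^s\}. \]
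This is a continuous complement to $T\mc O$ in $W$. It is contracted exponentially by
$d\alpha(na)$, and hence, by compactness, by $d\alpha(ta)$ for real $t>0$. Moreover, $E^s$
consists of exactly those vectors of $W$ whose images under $d\alpha(na)$ tend to zero. Every
$\alpha(c)$ preserves $W$, commutes with $\alpha(a)$ and has bounded derivative, so it
preserves $E^s$.

The same argument with $-a$ and $E_0^u$ gives $E^u$. Since $E^s$ and $E^u$ agree with $E^s_0$
and $E^u_0$ modulo $T\mc O$, we have $TX=E^s\oplus E^u\oplus T\mc O$.
\end{proof}

\section{Rank one factors and rational lines}

The two criteria in this section apply to any smooth locally free action
$\alpha:\R^2\curvearrowright X$. A line through $0$ is \emph{rational} for a lattice if it
contains a nonzero vector of that lattice.

\begin{lemma}\label{lem:factor}
Suppose that two lattices in $\R^2$ have no common rational line, and that each of them fixes
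some point of $X$. Then $\alpha$ has no rank one factors.
\end{lemma}

\begin{proof}
Suppose that $(\psi,\pi,\sigma)$ is a rank one factor, defined on a finite cover $\tilde X$.
The line $\ker\sigma$ fails to be rational for one of the two lattices, say $\Lambda$, so
$\sigma$ is injective on $\Lambda$. Let $\tilde x\in\tilde X$ lie over a point fixed by
$\Lambda$. As $\Lambda$ permutes the finite fiber of $\tilde x$, a subgroup $\Lambda'$ of finite
index fixes $\tilde x$. Then $\psi_t$ fixes $\pi(\tilde x)$ for all $t\in\sigma(\Lambda')$. But
$\sigma(\Lambda')\cong\Z^2$ is not cyclic, so it is dense in $\R$. Thus $\pi(\tilde x)$ is a
fixed point of the flow, contrary to Definition \ref{def:factor}.
\end{proof}

As in \cite[Section 4]{V}, the obstruction to homogeneity comes from the fact that an affine
map has constant derivative.

\begin{lemma}\label{lem:homogeneous}
If $\alpha$ is Anosov and homogeneous, then the elements $a$ for which $\alpha(a)$ is the
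identity on some submanifold of dimension greater than $2$ lie in finitely many lines
through~$0$.
\end{lemma}

\begin{proof}
Let $m(a,x)$ be the dimension of the space of $v\in T_xX$ for which $\|d\alpha(na)v\|$ grows at
most subexponentially as $n\to\pm\infty$. It is unchanged by $C^1$ conjugacies and finite
covers, so we may compute it in the model of Definition \ref{def:algebraic}.

In the right-invariant trivialization of $TG$, the derivative of $i_a$ is the constant map
$\Ad(h_a)\,d\theta_a$. These maps induce a representation $\rho$ of $\R^2$ on the quotient
$\mf g/\mf m$ of the Lie algebras of $G$ and $M$. A right-invariant metric on $G$ which is also
left $M$-invariant descends to $M\backslash G/\Gamma$. It identifies each tangent space
isometrically with $\mf g/\mf m$, in such a way that $\|d\alpha(na)v\|=\|\rho(a)^nv\|$.
Triangularize the commuting matrices $\rho(a)$ simultaneously over $\mathbb C$. The diagonal
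entries have moduli $e^{\chi_j(a)}$ for linear functionals $\chi_j$, and for every $x$,
\[ m(a,x)=\#\{j:\chi_j(a)=0\}. \]
This number is $2$ at an Anosov element, so at most two of the $\chi_j$ vanish identically.
An element $a$ as in the statement has $m(a,x)>2$ for some $x$, and so lies in the kernel of a
nonzero $\chi_j$.
\end{proof}

\section{Construction of the example}

\begin{lemma}\label{lem:generic}
There are admissible pairs, arbitrarily $C^\infty$-close to $(e_1,e_2)$, such that
\begin{equation}\label{eq:star}
\Lambda_{\gamma,\eta}\text{ and }\Lambda_{\gamma',\eta'}\text{ have no common rational line
whenever }\gamma\ne\gamma'\text{ and }\eta\ne\eta'. \tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Fix closed orbits $\gamma\ne\gamma'$ and $\eta\ne\eta'$, and nonzero $(k,l),(k',l')\in\Z^2$.
Consider the continuous linear map
\[ (P,Q)\longmapsto(kP_\gamma+lQ_\eta,\ k'P_{\gamma'}+l'Q_{\eta'})\in\R^2\times\R^2 \]
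on the Fr\'echet space $C^\infty(Y_1,\R^2)\times C^\infty(Y_2,\R^2)$. Distinct closed orbits are
disjoint, so with bump functions we can prescribe the four vectors
$P_\gamma,P_{\gamma'},Q_\eta,Q_{\eta'}$ at will. The map is therefore onto, and hence open. So
the preimage of the set of linearly independent pairs of vectors is open and dense. By (F1)
there are countably many such preimages, and by Baire's theorem their intersection is dense.
Admissibility is an open condition, and every admissible pair in the intersection satisfies
\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an admissible pair satisfying \eqref{eq:star}, and let $\alpha$ be the action given by
Lemma \ref{lem:action}.

(1) This is Lemma \ref{lem:anosov}.

(2) Pick closed orbits $\gamma\ne\gamma'$ of $f$ and $\eta\ne\eta'$ of $g$, and apply Lemma
\ref{lem:factor} to $\Lambda_{\gamma,\eta}$ and $\Lambda_{\gamma',\eta'}$.

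(3) By (F1) and \eqref{eq:star}, the vectors $P_\gamma$ span infinitely many different lines.
By \eqref{eq:fixed}, $\alpha(P_\gamma)$ is the identity on $\gamma\times Y_2$, which has
dimension at least $4$. So $\alpha$ is not homogeneous, by Lemma \ref{lem:homogeneous}.

(4) Let $a\ne0$, and let $U=U_1\times U_2$ and $U'=U_1'\times U_2'$ be nonempty open sets. By
(F2) there are tori $\gamma\times\eta$ and $\gamma'\times\eta'$, with $\gamma\ne\gamma'$ and
$\eta\ne\eta'$, each of which meets both $U$ and $U'$. By \eqref{eq:star} we may assume that
$\R a$ is not rational for $\Lambda_{\gamma,\eta}$. The ray $\{ta:t>0\}$ is then dense in
$\R^2/\Lambda_{\gamma,\eta}$, by Kronecker's theorem. Hence the forward $\alpha(ta)$-orbit of a
point of $U\cap(\gamma\times\eta)$ is dense in $\gamma\times\eta$, and so it enters $U'$.

This shows that $\bigcup_{t>0}\alpha(-ta)U'$ is open and dense. Intersecting over a countable
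base of sets $U'$ gives a point with dense forward orbit. For $a=(1,1)\in\mc C$, this and Lemma
\ref{lem:anosov} give cone transitivity.
\end{proof}

\section{Remarks on the example}

The proof of Lemma \ref{lem:factor} uses no regularity of $\pi$. It does use that $\psi$ has no
fixed points, which is part of the definition in \cite{V}. For transitive flows this
requirement can be dropped as well.

\begin{corollary}
Suppose that $f$ and $g$ are transitive, and lift the action of Theorem \ref{thm:main} to a
connected finite cover $\tilde X$. Let $\pi$ be a continuous map from $\tilde X$ to a Hausdorff
space. If $\pi$ is invariant under some line $L\subset\R^2$ through $0$, then $\pi$ is constant.
\end{corollary}

\begin{proof}
By part (4) of the theorem, some $L$-orbit is dense in $X$. Its preimage is dense in $\tilde X$
and is a finite union of $L$-orbits. So $\pi$ takes finitely many values, and by connectedness
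only one.
\end{proof}

Taking $L=\ker\sigma$, we see that $\alpha$ has no nontrivial continuous rank one factor. In
\cite[Section 6]{V} it is anticipated that time changes of products remain counterexamples when
continuous or measurable factors are forbidden. The corollary confirms the continuous case for
pairs satisfying \eqref{eq:star}. Our argument takes place on countably many tori, so it says
nothing about the measurable case.

\begin{question}
Suppose that $f$ and $g$ preserve volume and that \eqref{eq:star} holds. Is every nontrivial
one-parameter subgroup of $\alpha$ ergodic for the Lebesgue measure class?
\end{question}

\end{document}
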